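# A short proof of the uniqueness theorem for α-modulation spaces on stratified groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an α-modulation space associated with a stratified Lie group equals a Euclidean α-modulation space. This is the main theorem of Berge (2019), with one necessary correction. The proof works directly from the definitions. It uses one family of test functions, one comparison of volumes and one Lie bracket.

## 1. The result

Gröbner's α-modulation spaces [9] connect the modulation spaces ($\alpha=0$) with the Besov spaces ($\alpha=1$). Berge [1] defined analogues $M^{s,\alpha}_{p,q}(G)$ for a stratified group $G=(\mathbb R^n,*)$. We recall the definitions in §2.

**Theorem.** *Let $G=(\mathbb R^n,*)$ be a stratified group. For $j=1,2$, let $p_j,q_j\in[1,\infty]$, $s_j\in\mathbb R$ and $\alpha_j\in[0,1]$. Define*
$$X_1=M^{s_1,\alpha_1}_{p_1,q_1}(G),\qquad X_2=M^{s_2,\alpha_2}_{p_2,q_2}(\mathbb R^n)$$
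*using any coverings and partitions of unity as in §2. Then $X_1=X_2$ with equivalent norms if and only if $(p_1,q_1,s_1)=(p_2,q_2,s_2)=:(p,q,s)$ and one of the following holds:*

- **(a)** *$G$ is abelian and $\alpha_1=\alpha_2$;*
- **(b)** *$G$ is abelian and $p=q=2$;*
- **(c)** *$(p,q,s)=(2,2,0)$.*

**Relation to Berge's statement.** The main theorem of [1] (Theorem 5.6 of the arXiv version) assumes that $G$ is rational and of step at most two. It excludes the parameters $(2,2,0)$ and asserts that equality occurs exactly in case (a).

As printed, that statement is false, because it omits (b). It is known that $M^{s,\alpha}_{2,2}(\mathbb R^n)$ is the Sobolev space $H^s$ for every $\alpha$ [10, Lemma 2.1]. For example, $M^{1,0}_{2,2}(\mathbb R^n)=M^{1,1}_{2,2}(\mathbb R^n)$. Our theorem shows that (b) is the only exception, and proves Berge's assertion in every other case.

**Previous proofs.** Fischer, Rottensteiner and Ruzhansky [7] treated the Heisenberg modulation spaces. The only proof I know for general $G$ and $\alpha$ is Berge's.

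That proof starts from Voigtlaender's rigidity theorem for decomposition spaces [11, Theorem 6.9]. This says that equal spaces have equal exponents and equivalent weights and, if $(p,q)\ne(2,2)$, weakly equivalent coverings. The last proviso is the one overlooked in [1]. Berge then compares explicit coverings in three separate cases:

- For $\alpha=1$, he uses the chain metrics of the coverings.
- For $0<\alpha<1$, he uses lattices, restriction to the first layer and a subordination theorem.
- For $\alpha=0$, he uses a quasi-isometry theorem of Berge and Luef [2, Theorem 3.6], which rests on the growth of lattices in nilpotent groups.

**What is new.** The proof below uses none of these results. It treats all $\alpha$ together, by applying one observation, (5), first to the weights and then to the volumes of the cells. A single Lie bracket replaces the geometric group theory. Neither rationality nor the step of $G$ plays a role.

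The analytic input is proved in full, in §3 and Steps 1–2. Testing with narrow frequency bumps and distant translates is an idea I take from [11]. The random-sign argument used there is replaced by the monotonicity of $L^r$ norms on a probability space. Comparisons of volumes and of layers occur in individual cases of [1], and the shearing of cells underlies the Heisenberg example [7]. The sufficiency argument is standard [3, 6].

## 2. Definitions

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Constants may depend on the data defining the spaces and on the function $h$ fixed in §3, but on nothing else.

**The group.** We use exponential coordinates. Thus $\mathbb R^n=V_1\oplus V_2\oplus\cdots$ is also the Lie algebra, and $V_{j+1}=[V_1,V_j]$. The group is abelian exactly when $V_2=0$, and then $*$ is ordinary addition. If $\pi_j$ is the projection onto $V_j$, the Baker–Campbell–Hausdorff formula gives
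$$\pi_1(a*b)=\pi_1a+\pi_1b,\qquad \pi_2(a*b)=\pi_2a+\pi_2b+\tfrac12[\pi_1a,\pi_1b].\tag{1}$$

The dilation $\delta_t$ multiplies $V_j$ by $t^j$. Fix a homogeneous quasi-norm $|\cdot|_G$. This is a continuous symmetric function, positive away from $0$, with $|\delta_t\xi|_G=t|\xi|_G$. We use these basic facts [8, §3.1]:

- Any two homogeneous quasi-norms are comparable, and $|a*b|_G\lesssim|a|_G+|b|_G$.
- The ball $B(c,r)=\{c*b:|b|_G<r\}$ is bounded and has volume $\asymp r^d$, where $d=\sum_j j\dim V_j$.

Put $\langle\xi\rangle_G=(1+|\xi|_G^2)^{1/2}$. The symbols $|\xi|$, $\langle\xi\rangle$ and $\operatorname{diam}$ refer to the Euclidean norm.

**Coverings.** An *α-covering* for $G$ [1, Definition 3.1] is a covering $(P_i)$ of $\mathbb R^n$ by open connected sets, called *cells*, such that:

- **(C1)** each cell meets at most $L$ cells, for some constant $L$;
- **(C2)** $\operatorname{vol}P_i\asymp\langle\xi\rangle_G^{\alpha d}$ for all $\xi\in P_i$;
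- **(C3)** each cell contains a ball and lies in a ball of comparable radius.

By the quasi-triangle inequality, the two balls may be taken concentric. By (C2), their radii are $\asymp\langle\xi\rangle_G^\alpha$ for $\xi$ in the cell. Moreover,
$$\langle\xi\rangle_G\asymp\langle\eta\rangle_G\quad\text{whenever $\xi,\eta$ lie in one cell.}\tag{2}$$
For $\alpha>0$ this follows from (C2). For $\alpha=0$ it follows from the quasi-triangle inequality, since the radii are bounded.

**Spaces.** Take an α-covering, points $\eta_i\in P_i$, and smooth functions $\psi_i\ge0$ with
$$\operatorname{supp}\psi_i\subset P_i,\qquad \sum_i\psi_i=1,\qquad \sup_i\|\mathcal F^{-1}\psi_i\|_1<\infty .$$
Here $\mathcal F$ is the Euclidean Fourier transform. Put $w=\langle\cdot\rangle_G^s$ and $\psi_i(D)f=\mathcal F^{-1}(\psi_i\hat f)$. The space $X=M^{s,\alpha}_{p,q}(G)$ [1, Definition 4.2] consists of all $f$ with $\hat f\in\mathcal D'(\mathbb R^n)$ and
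$$\|f\|_X=\big\|\big(w(\eta_i)\,\|\psi_i(D)f\|_p\big)_i\big\|_{\ell^q}<\infty .$$
Taking $G=(\mathbb R^n,+)$ with the Euclidean norm gives $M^{s,\alpha}_{p,q}(\mathbb R^n)$. By Young's inequality, the operators $\psi_i(D)$ are uniformly bounded on $L^p$.

The appendix checks that such coverings and partitions always exist in step at most two. In higher step, the theorem applies whenever they exist.

## 3. The test functions

Fix $h$ with $h(0)\ne0$ and with $\hat h$ smooth and supported in the Euclidean unit ball. Given distinct points $\xi_1,\dots,\xi_N$, scalars $a_k$, vectors $y_k$ and $\varepsilon>0$, put
$$f=\sum_{k=1}^Nf_k,\qquad f_k(x)=a_k\,e^{2\pi i\xi_k\cdot x}\,h(\varepsilon x-y_k).$$
Then $\hat f_k$ is supported within distance $\varepsilon$ of $\xi_k$, and $\|f_k\|_p=|a_k|\,\varepsilon^{-n/p}\|h\|_p$.

Call a set of points *separated* for a covering if no cell contains two of them.

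**Lemma.** *The following hold for all $\varepsilon$ below a threshold that depends on the $\xi_k$ but not on the $a_k$ or $y_k$.*

- **(A)** *If all the $\xi_k$ lie in one cell, then $\|f\|_X\asymp w(\xi_1)\|f\|_p$.*
- **(B)** *If the $\xi_k$ are separated, then $\|f\|_X\asymp\varepsilon^{-n/p}\,\|(a_kw(\xi_k))_k\|_{\ell^q}$.*

*Proof.* (A) For small $\varepsilon$, the cell contains $\operatorname{supp}\hat f$. So $f$ is the sum of at most $L$ nonzero pieces $\psi_i(D)f$, whose weights are $\asymp w(\xi_1)$ by (2). Each piece has $L^p$ norm $\lesssim\|f\|_p$, and at least one has norm $\ge\|f\|_p/L$.

(B) The supports of the $\psi_i$ form a locally finite family of closed sets. So, for small $\varepsilon$, we have $\psi_i(D)f_k=0$ unless $\xi_k\in\operatorname{supp}\psi_i$. For each $i$, this leaves at most one $k$. Hence $\|f\|_X=\|(\|f_k\|_X)_k\|_{\ell^q}$. Now apply (A) to each $f_k$. ∎

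## 4. Proof of the theorem

Let $\mathcal P_1,\mathcal P_2$ be the coverings defining $X_1,X_2$, with a common constant $L$. Their weights are $w_1=\langle\cdot\rangle_G^{s_1}$ and $w_2=\langle\cdot\rangle^{s_2}$.

### Necessity

Assume that the two norms are equivalent.

**Step 1: $p_1=p_2$, $w_1\asymp w_2$ and $q_1=q_2$.**

With $N=1$, the lemma gives
$$\varepsilon^{-n/p_1}w_1(\xi)\asymp\varepsilon^{-n/p_2}w_2(\xi)$$
for each $\xi$ and all sufficiently small $\varepsilon$. Letting $\varepsilon\to0$ gives $p_1=p_2=:p$. The constants do not depend on $\xi$, so $w_1\asymp w_2$.

The cells containing a given point have bounded union. We can therefore choose, one after another, any number $N$ of points that are separated for both coverings. With $a_k=1/w_1(\xi_k)$, part (B) gives $N^{1/q_1}\asymp N^{1/q_2}$. Hence $q_1=q_2=:q$.

**Step 2: unless $p=q=2$, there is a bound $N_0$ on the number of points that lie in one cell of either covering and are separated for the other.**

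Suppose that there are such points $\xi_1,\dots,\xi_N$ for arbitrarily large $N$. By (2) and Step 1, the numbers $w_1(\xi_k)$ and $w_2(\xi_k)$, $1\le k\le N$, are all comparable. Take $a_k=1$, and apply (A) to one norm and (B) to the other. After rescaling $x$, we obtain for small $\varepsilon$
$$\Big\|\sum_{k=1}^Ne^{2\pi i\xi_k\cdot x/\varepsilon}\,h(x-y_k)\Big\|_p\asymp N^{1/q}.\tag{3}$$

First fix $\varepsilon$ and move the $y_k$ far apart. The left side tends to $N^{1/p}\|h\|_p$. Indeed, this is eventually an equality if $h$ is replaced by a compactly supported truncation, and the truncations converge to $h$ in $L^p$, also for $p=\infty$. Thus $N^{1/p}\asymp N^{1/q}$, and so $p=q$.

Next take all $y_k=0$, and put $T(x)=\sum_ke^{2\pi i\xi_k\cdot x/\varepsilon}$. Now (3) says that $\|Th\|_p\asymp N^{1/p}$. Since $T(0)h(0)=Nh(0)$, this rules out $p=\infty$.

Let $\mu$ be the probability measure proportional to $|h|^p\,dx$. Expanding $|T|^2$ and using the Riemann–Lebesgue lemma, we see that $\int|T|^2\,d\mu\to N$ as $\varepsilon\to0$. So, for small $\varepsilon$,
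$$\|T\|_{L^p(\mu)}\asymp N^{1/p},\qquad\|T\|_{L^2(\mu)}\asymp N^{1/2}.\tag{4}$$
But $\|T\|_{L^r(\mu)}$ is nondecreasing in $r$. Hence (4) gives $N^{|1/p-1/2|}\lesssim1$, and so $p=q=2$.

**Step 3: the geometry.**

For real $a,b$, we have the implication
$$\langle\cdot\rangle_G^{\,a}\asymp\langle\cdot\rangle^{b}\quad\Longrightarrow\quad a=b,\ \text{ and }\ a=b=0\ \text{ if $G$ is not abelian.}\tag{5}$$
Indeed, if $0\ne v\in V_j$, then $|tv|_G=t^{1/j}|v|_G$. Letting $t\to\infty$ gives $a=jb$ for every nonzero layer $V_j$.

Apply (5) to $w_1\asymp w_2$. We obtain $s_1=s_2=:s$, with $s=0$ unless $G$ is abelian. If $p=q=2$, this is case (b) or (c). From now on assume $(p,q)\ne(2,2)$, so that Step 2 applies.

Let $\xi\in P\in\mathcal P_1$. Choose a maximal subset $S\subset P$ that is separated for $\mathcal P_2$. It has at most $N_0$ points, so at most $LN_0$ cells of $\mathcal P_2$ meet $S$. By maximality, these cells cover $P$. Since they are open and $P$ is connected, any two of them are joined by a chain of at most $LN_0$ overlapping cells. By (2), $\langle\cdot\rangle\asymp\langle\xi\rangle$ on all of them. Adding their volumes and their diameters gives
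$$\operatorname{vol}P\lesssim\langle\xi\rangle^{\alpha_2n},\qquad \operatorname{diam}P\lesssim\langle\xi\rangle^{\alpha_2}.\tag{6}$$

Exchanging the coverings gives in the same way $\operatorname{vol}Q\lesssim\langle\xi\rangle_G^{\alpha_1d}$ for $\xi\in Q\in\mathcal P_2$. With (C2), the two volume bounds yield
$$\langle\cdot\rangle_G^{\alpha_1d}\asymp\langle\cdot\rangle^{\alpha_2n}.$$
Apply (5) again. If $G$ is abelian, then $d=n$ and so $\alpha_1=\alpha_2$. This is case (a).

If $G$ is not abelian, then $\alpha_1=\alpha_2=0$, and we derive a contradiction. By (6), the cells of $\mathcal P_1$ have uniformly bounded Euclidean diameter. There are also fixed radii $r,R$ such that each $P\in\mathcal P_1$ satisfies $B(c,r)\subset P\subset B(c,R)$ for some centre $c$.

Choose $u,v\in V_1$ with $[u,v]\ne0$ and $|v|_G<r$. For $t>0$, take a cell containing $tu$, with centre $c$. Since $tu\in c*B(0,R)$, formula (1) gives $\pi_1c=tu+O(1)$. Both $c$ and $c*v$ lie in this cell, yet
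$$\pi_2\big((c*v)-c\big)=\tfrac12[\pi_1c,v]=\tfrac t2[u,v]+O(1)$$
is unbounded as $t\to\infty$. This contradiction proves necessity.

### Sufficiency

In each of (a), (b) and (c), we have $w_1\asymp w_2$.

**Cases (b) and (c).** Any partition as in §2 satisfies $1/L\le\sum_i\psi_i^2\le1$. By Plancherel's theorem and (2), $f\in X_j$ exactly when $w_j\hat f\in L^2$, and $\|f\|_{X_j}\asymp\|w_j\hat f\|_2$. So $X_1=X_2$ with equivalent norms.

**Case (a).** Both $\mathcal P_1=(P_i)$ and $\mathcal P_2=(Q_j)$ are Euclidean α-coverings for the same $\alpha$. Let $(\psi_i)$ and $(\varphi_j)$ be their partitions of unity.

If $\xi\in P_i$, the cells $Q_j$ that meet $P_i$ have volume $\asymp\langle\xi\rangle^{\alpha n}$ and lie in a common ball of radius $\lesssim\langle\xi\rangle^\alpha$. No point lies in more than $L$ of them, so their number is bounded. The same holds with the coverings exchanged. Now
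$$\|\psi_i(D)f\|_p\le\sum_{j:\,Q_j\cap P_i\ne\emptyset}\|\psi_i(D)\varphi_j(D)f\|_p\lesssim\sum_{j:\,Q_j\cap P_i\ne\emptyset}\|\varphi_j(D)f\|_p .$$
Each sum has boundedly many terms, each $j$ occurs in boundedly many sums, and intersecting cells have comparable weights. Taking weighted $\ell^q$ norms gives $\|f\|_{X_1}\lesssim\|f\|_{X_2}$. The reverse inequality follows by symmetry. ∎

## Appendix: two remarks on the definitions

Neither remark is used in the proof above.

**Existence in step at most two.** The usual construction [4, 5] works for all $\alpha\in[0,1]$ and needs no lattice. Conditions (C1)–(C3) do not depend on the quasi-norm, so take
$$|x+z|_G=\max(|x|,\kappa|z|^{1/2})\qquad(x\in V_1,\ z\in V_2).$$
Choose $\kappa>0$ so small that $\kappa^2|[x,x']|\le4|x||x'|$ on $V_1$. Then (1) gives $|a*b|_G\le|a|_G+|b|_G$. The function $\rho(\xi)=(1+|\xi|_G)^\alpha/10$ is $\frac1{10}$-Lipschitz for the metric $|a^{-1}*b|_G$.

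Choose a maximal disjoint family of balls $B(c_i,\rho_i)$, $i\in\mathbb N$, with $\rho_i=\rho(c_i)$. By maximality and the Lipschitz bound, the balls $B(c_i,3\rho_i)$ cover $\mathbb R^n$. On $P_i=B(c_i,4\rho_i)$ we have $0.6\rho_i\le\rho\le1.4\rho_i$. This gives (C2) and (C3), and shows that intersecting cells have comparable radii. A volume count of the disjoint balls then gives (C1).

The maps $A_i(b)=c_i*\delta_{\rho_i}b$ are affine by (1), so the cells $P_i=A_i(B(0,4))$ are convex. Take $\chi\in C_c^\infty(B(0,4))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,3)$. Put
$$\chi_i=\chi\circ A_i^{-1},\qquad\psi_i=\chi_i\prod_{j<i}(1-\chi_j).$$
The $\psi_i$ form a partition of unity, and at most $L$ factors matter in each $\psi_i$. The norm $\|\mathcal F^{-1}\cdot\|_1$ is affine invariant and submultiplicative. Hence $\|\mathcal F^{-1}\psi_i\|_1\le(1+\|\mathcal F^{-1}\chi\|_1)^L$.

**Tempered distributions.** The Euclidean spaces are often defined inside $\mathcal S'$. This gives the same spaces, as noted in [1, §4]. To check it, let $f$ have finite norm, so that $\|\psi_i(D)f\|_p\lesssim\langle\eta_i\rangle^{-s}\|f\|_X$.

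All but finitely many cells lie at a distance $r_i\asymp\langle\eta_i\rangle$ from the origin. Let $\theta$ be smooth, real and even, with $\theta=0$ near $0$ and $\theta=1$ on $|\xi|\ge\frac12$. For these cells and $g\in\mathcal S$,
$$|\langle\psi_i(D)f,g\rangle|\le\|\psi_i(D)f\|_p\,\|\theta(D/r_i)g\|_{p'} .$$
For every $m$, the last factor is at most $r_i^{-m}$ times a Schwartz seminorm of $g$. Also $\sum_i\langle\eta_i\rangle^{-n-1}\lesssim\int\langle\xi\rangle^{-n-1}d\xi<\infty$, by (C1), (C2) and (2). So $f=\sum_i\psi_i(D)f$ converges in $\mathcal S'$.
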